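\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Main Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Isolation schemes with polynomial weights\\ for problems on decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isolation scheme computes edge weights from a short random seed, without seeing the graph, so that the lightest solution is likely to be unique. Nederlof, Pilipczuk, Swennenhuis and W\k{e}grzycki [STACS'22] gave such schemes for Hamiltonian cycles, with weights exponential in the seed length. They asked for polynomial weights and for shorter seeds. We give explicit schemes with polynomially bounded weights that use
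\begin{itemize}[nosep]
\item $O(t\log n)$ random bits for treewidth $t$, down from $O(t\log n+\log^2 n)$;
\item $O(\sqrt n)$ random bits for graphs excluding a fixed minor; and
\item $O(n)$ random bits for all graphs.
\end{itemize}
The exponent in the weight bound does not depend on $t$. For constant treewidth the seed length $O(\log n)$ is optimal, and we obtain it for every $\mathsf{CMSO}_2$-definable edge selection problem.
\end{abstract}

\section{Introduction}

A weight function \emph{isolates} a set family if at most one member has minimum weight. By the Isolation Lemma~\cite{MVV}, small independent random weights isolate any family with good probability. For families about which only the size $Z$ is known, $O(\log Z+\log m)$ random bits suffice on a universe of size $m$, and this cannot be improved in general~\cite{CRS}. Further savings must come from structure.

Nederlof, Pilipczuk, Swennenhuis and W\k{e}grzycki~\cite{NPSW} showed that small separators provide such structure. Following Kallampally and Tewari~\cite{KT}, they use one hash function per level of a balanced decomposition and concatenate the hash values. This costs $\Omega(\log^2 n)$ bits and produces superpolynomial weights, even for constant treewidth. Their lower bounds, on the other hand, concern polynomial weights. Their first two open problems lead to the following question.

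\begin{question}
How short can the seed be on decomposable graphs if the weights must be polynomial?
\end{question}

\paragraph{The model.} As in~\cite{NPSW}, the edges are numbered arbitrarily, and the scheme sees neither the graph nor a decomposition of it.

\begin{definition}
An \emph{explicit isolation scheme} is a polynomial-time algorithm that receives the numbers $n$ and $m$ of vertices and edges (in unary), a width bound if relevant, and a random seed, and outputs weights $\omega\colon[m]\to\mathbb N$. For every graph in the class considered, $\omega$ must isolate the family of solutions with probability at least $1/2$.
\end{definition}

The definition in~\cite{NPSW} asks only that the weight functions exist, although the schemes there are explicit. Explicitness is the real issue: by a union bound over the at most $n^{2m}$ graphs, a list of $O(m\log n)$ random weight functions is already a non-explicit scheme.

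\subsection{Our contribution}

\paragraph{Hamiltonian cycles.} The main result improves both parameters of \cite[Theorem~1.3]{NPSW}.

\begin{theorem}\label{thm:tw}
Hamiltonian cycles in graphs of treewidth at most $t$ have an explicit isolation scheme with $O(t\log n)$ random bits and weights $n^{O(1)}$. The hidden constants are absolute.
\end{theorem}

With polynomial weights, $\Omega(\log n)$ bits are necessary already for treewidth $4$ \cite[Theorem~1.7]{NPSW}. So Theorem~\ref{thm:tw} is optimal for constant $t\ge4$, where~\cite{NPSW} had suggested $O(\log^{1.5}n)$ as a target. When the separators shrink along the decomposition, the factor $\log n$ disappears.

\begin{theorem}\label{thm:sep}
Hamiltonian cycles have explicit isolation schemes with weights $n^{O(1)}$ that use $O(n)$ random bits on general graphs, and $O(n^\alpha)$ random bits on any hereditary class that is separable with degree $\alpha$. In particular, $O(\sqrt n)$ bits suffice on graphs excluding a fixed minor.
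\end{theorem}

Here \emph{separable with degree $\alpha$} means that every vertex subset has a balanced separator of size $O(n^\alpha)$. Theorems~\ref{thm:tw} and~\ref{thm:sep} settle the first open problem of~\cite{NPSW}. By the reductions in \cite[Section~7]{NPSW}, improving $O(n)$ to $o(n)$, or $O(\sqrt n)$ to $o(\sqrt n)$, would reduce \textsc{SAT} to \textsc{Unique SAT} with sublinearly many random bits.

\paragraph{MSO-definable problems.} We also improve \cite[Theorem~1.6]{NPSW}.

\begin{theorem}\label{thm:mso}
For every $\mathsf{CMSO}_2$-definable edge selection problem there is a computable $f$ such that, on graphs of treewidth at most $t$, the problem has an explicit isolation scheme with $f(t)\log n$ random bits and weights $n^{O(1)}$. The exponent is absolute.
\end{theorem}

\paragraph{Related work.} For paths in layered digraphs, van Melkebeek and Prakriya~\cite{vMP} achieved $O(\log^{1.5}n)$ bits for both the seed and the weights. Hoza~\cite{Hoza} recently achieved $O(\log n)$ in his proof of $\mathsf{NL}=\mathsf{UL}$, and Pavan and Vinodchandran~\cite{PV} extended this to shallow circuits. These schemes put weights on the states of a dynamic program and use the level of each state. In our model the states carry no weights and the levels are unknown.

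\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
\hline
Problem and class & Bits in \cite{NPSW} & Weights in \cite{NPSW} & Bits here (weights $n^{O(1)}$)\\ \hline
Ham.\ cycle, treewidth $t$ & $O(t\log n+\log^2n)$ & $n^{O(t+\log n)}$ & $O(t\log n)$\\
Ham.\ cycle, minor-free & $O(\sqrt n)$ & $2^{O(\sqrt n)}$ & $O(\sqrt n)$\\
Ham.\ cycle, general & $O(n)$ & $2^{O(n)}$ & $O(n)$\\
$\mathsf{CMSO}_2$, treewidth $t$ & $f(t)\log n+O(\log^2n)$ & $n^{f(t)+O(\log n)}$ & $f(t)\log n$\\ \hline
\end{tabular}
\caption{Summary of the results.}
\end{table}

\subsection{Organization}
Section~\ref{sec:informal} describes the ideas. Section~\ref{sec:prelim} states a general theorem on set families and lists the tools. Sections~\ref{sec:prune}--\ref{sec:decay} prove that theorem, and Section~\ref{sec:graphs} applies it to graphs. Section~\ref{sec:open} describes what remains open.

\section{An informal introduction to the techniques}\label{sec:informal}

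We move up a balanced decomposition of width $k$. At each node we keep a list of $2^{O(k)}$ partial solutions that may still be optimal. Merging two children squares the size of the list, and a small random perturbation of the weights must shrink it again. For polynomial weights, each perturbation may be only a constant factor smaller than the previous one. So the pruning has to withstand substantial later noise.

\paragraph{Pruning.} The perturbation is $A^{\mathsf T}r$, where $A$ is a Johnson--Lindenstrauss sketch with $O(k)$ rows and $r$ has random entries of constant precision. Each partial solution survives for some region of vectors $r$. We translate these regions slightly so that they have little overlap, which bounds their total volume. This is in the spirit of Minty's parametrization of monotone maps and the Danzer--Gr\"unbaum volume argument. The translations exist because $0/1$ vectors never form an obtuse angle.

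\paragraph{Reusing bits.} We cannot afford a fresh sketch at every level. As in~\cite{KMN}, we reduce the dimension in stages. A stage that accurately preserves inner products between the lists of many disjoint parts also preserves all their sums, however the optimization later selects them. Such a stage stays valid for many levels, so it can take its seed from bits spent on earlier levels. Failures at single nodes are handled by a delay-sequence argument, as in packet routing.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Logarithms are binary, and $\|\cdot\|$ is the Euclidean or operator norm. We identify sets with $0/1$ vectors and fix a nonempty $\F\subseteq\{0,1\}^m$. We assume $m$ is large, as otherwise the weights $2^e$ will do. For $I\subseteq[m]$, the vector $x_I$ agrees with $x$ on $I$ and is zero elsewhere, and $\{0,1\}^I$ is the set of such $0/1$ vectors. For $W\subseteq\R^m$ put
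\[\Min_I(W)=\{x_I : x\text{ minimizes }\ip{w}{\cdot}\text{ over }\F\text{ for some }w\in W\}.\]
If $I$ is the disjoint union of $I'$ and $I''$, then $\Min_I(W)\subseteq\Min_{I'}(W)+\Min_{I''}(W)$. We write $\mathbb G_L=\{0,\frac1L,\dots,\frac{L-1}L\}$. The \emph{mass} of a linear combination is the sum of the absolute values of its coefficients. We use the entropy bound $\binom{a+b}{b}\le4^{\sqrt{ab}}$.

\begin{definition}[Width]
Members $x,y\in\F$ are \emph{exchangeable on $I$} if both $x_I+y_{[m]\setminus I}$ and $y_I+x_{[m]\setminus I}$ belong to $\F$. The \emph{width} of $I$ is the logarithm of the largest number of pairwise non-exchangeable members.

A \emph{decomposition} is a binary tree of possibly empty subsets of $[m]$. The root is $[m]$, the children of a node partition it, and leaves have at most one element.
\end{definition}

By splitting a leaf $I$ into $I$ and $\emptyset$, we can make the tree complete and increase its height.

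\begin{theorem}\label{thm:main}
Fix constants $\Gamma\ge1\ge\gamma>0$, and consider families that have a decomposition of height at most $\Gamma\log m$. There are explicit isolation schemes, given only $m$ and $k\ge1$, with weights $m^{O(1)}$ and
\begin{enumerate}[label=(\alph*),nosep]
\item $O(k\log m)$ random bits, if every node has width at most $k$;
\item $O(k)$ random bits, if $m^\gamma\le k\le\Gamma m$ and every node of depth $i$ has width at most $k\max(2^{-\gamma i},1/\log m)$.
\end{enumerate}
\end{theorem}

\paragraph{Composing schemes.} Let $\F'$ be the set of minimizers of $\omega\in\mathbb N^m$. If two members of $\F'$ are exchangeable in $\F$, then the two exchanged sets have the same total weight, so both lie in $\F'$. Hence no width increases when we pass to $\F'$. The minimizers of $\omega'\in\mathbb N^m$ over $\F'$ are the minimizers of $(m\|\omega'\|_\infty+1)\omega+\omega'$ over $\F$. So we may apply a constant number of schemes in succession and keep the weights polynomial.

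\paragraph{Tools.} The \emph{error} of a matrix $\Phi$ on a unit vector $v$ is $|\|\Phi v\|^2-1|$. We use the following results.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item\label{crs} Families of at most $Z$ sets have an explicit scheme with $O(\log Z+\log m)$ bits, weights $m^{O(1)}$ and constant success probability~\cite{CRS}. By composition, the probability can be made $0.9$.
\item\label{mn} For $0<\delta<1$, every $N$-point metric space has a subset of size at least $N^{1-\delta}$ that is equivalent to an ultrametric with distortion $128/\delta$~\cite{MN}.
\item\label{jl} Let $\Phi$ have $d\ge q$ rows and $4q$-wise independent uniform entries $\pm1/\sqrt d$. Its error on a fixed unit vector exceeds $\delta$ with probability at most $(O(q)/(d\delta^2))^q$. This is the Hanson--Wright moment bound; see~\cite{KMN}.
\item\label{kw} Let $0<\delta<1$, and let $\Phi$ have error at most $\delta/4$ on all unit vectors with at most $s$ nonzero entries. If its columns are multiplied by independent random signs, then the error on a fixed unit vector exceeds $\delta$ with probability at most $4\cdot2^{-s/40}$ \cite[Theorem~3.1]{KW}.
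\item\label{samp} There is a polynomial-time map from a \emph{key} of $O(b+\log Z)$ bits and a seed of $O(\log(b+\log Z)+\log\frac1\delta)$ bits to $\{0,1\}^b$ with the following property. Given any $Z$ subsets of $\{0,1\}^b$, for $99\%$ of the keys, a random seed hits each subset with probability at most its density plus $\delta$. This is the extractor of~\cite{GUV} used as a sampler.
\item\label{br} Let $q\ge4$ be even, and let $X$ be a sum of $q$-wise independent indicators with $\mathbb EX=\nu$. Then $\Pr[|X-\nu|\ge a]\le8((q\nu+q^2)/a^2)^{q/2}$~\cite{BR}.
\end{enumerate}

\section{Pruning a list of partial solutions}\label{sec:prune}

Width enters the analysis only through the following lemma.

\begin{lemma}[Shifting]\label{lem:shift}
Let $I$ have width at most $b$, and let $G\subseteq\{0,1\}^I$, $u\in\R^m$ and $\Lambda\in\R^{m\times d}$. For $x\in G$, let $\Xi_x\subseteq\R^m$ be convex and let $\psi_x\in\R^d$ satisfy $\|\psi_x\|_1\le\delta d$. Suppose that
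\begin{equation}\label{eq:mono}
\ip{\Lambda(\psi_x-\psi_y)+\xi-\xi'}{x-y}>0\qquad\text{for all }x\ne y\text{ in }G,\ \xi\in\Xi_x,\ \xi'\in\Xi_y.
\end{equation}
For uniform $r\in[0,1]^d$, the expected number of $x\in G$ with $x\in\Min_I(u+\Lambda r+\Xi_x)$ is at most $2^be^{3\sqrt\delta d}$.
\end{lemma}
\begin{proof}
Let $\Omega_x$ be the set of $r$ for which $x$ is counted. It is a finite union of convex sets. Fix $s\in\R^d$. For each $x$ with $s+\psi_x\in\Omega_x$, choose $w_x\in u+\Lambda(s+\psi_x)+\Xi_x$ and a minimizer of $w_x$ that extends $x$. If the minimizers chosen for $x\neq y$ were exchangeable, we would have $\ip{w_x}{x-y}\le0\le\ip{w_y}{x-y}$, contradicting~\eqref{eq:mono}. Thus $s$ lies in at most $2^b$ of the sets $\Omega_x-\psi_x$.

These sets lie within $\ell_1$-distance $\delta d$ of the cube. That neighborhood has volume at most
\[e^{\sqrt\delta d}\int_{\R^d}e^{-\mathrm{dist}_1(s,[0,1]^d)/\sqrt\delta}\,ds=e^{\sqrt\delta d}(1+2\sqrt\delta)^d\le e^{3\sqrt\delta d}.\qedhere\]
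\end{proof}

Put $J=\min(k,\log m)$. For a set $\V$ of vectors, write $\|\xi\|_\V=\sup_{f\in\V}|\ip\xi f|$.

\begin{lemma}[Pruning]\label{lem:prune}
There are constants $K\ge 1>\eta>0$, and for each integer $D\ge1$ an integer $L$, such that the following holds for all large $k$ and $d=Dk$. Let $I$ have width at most $k/10$, and let $U\subseteq\{0,1\}^I$ with $|U|\le4^k$. Then there is a set $\V$ of \emph{tests}, depending only on $U$, with these properties.
\begin{enumerate}[label=(T\arabic*),nosep]
\item\label{t1} Each test has norm at most $1$ and is a combination, of mass at most $K\sqrt J$, of vectors $(x-y)/\|x-y\|$ with $x,y\in U$.
\item\label{t2} The tests lie in a union of $2^{Kk}$ subspaces of dimension at most $2k$.
\item\label{t3} Suppose $A\in\R^{d\times m}$ \emph{passes the tests}, meaning that $|\ip{Af}{Af'}-\ip f{f'}|\le\eta$ for all $f,f'\in\V$. Then for every $u\in\R^m$ and uniform $r\in\mathbb G_L^d$,
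\[\mathbb E\,\bigl|U\cap\Min_I\bigl(u+A^{\mathsf T}r+\{\xi:\|\xi\|_\V\le\sqrt d/L\}\bigr)\bigr|\le2^{k/2}.\]
\end{enumerate}
\end{lemma}

The rest of this section proves Lemma~\ref{lem:prune}.

\paragraph{Cells and groups.} Apply~\ref{mn} with $\delta=1/40$ repeatedly to what is left of $U$. Each application removes at least a $2^{-k/20}$ fraction, so $U$ splits into at most $2^{k/10}$ classes. After rounding up, each class has an ultrametric $\rho$ whose nonzero values are powers of two, with $\|x-y\|\le\rho(x,y)\le\chi\|x-y\|$ for an absolute constant $\chi$.

We take a heavy-path decomposition of each class into a tree of \emph{cells}. The class itself is the root. Given a cell $X$, start with $Y=X$. Partition $Y$ by the equivalence relation $\rho<\operatorname{diam}Y$, replace $Y$ by a largest part, and repeat until one point $z$ remains. This point is the \emph{center} of $X$, and the discarded parts are the children of $X$. The construction gives two properties.
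\begin{itemize}[nosep]
\item A child containing $x$ has at most $|X|/2$ points and $\rho$-diameter at most $\rho(x,z)/2$. All its points have the same $\rho$-distance to $z$.
\item If distinct $x,y\in X$ lie in no common child, then $\rho(x,y)=\max(\rho(x,z),\rho(y,z))$.
\end{itemize}
Thus $x$ lies in cells $X_0(x)\supset\dots\supset X_h(x)$ with centers $z_0(x),\dots,z_h(x)=x$, where $h\le2k$ and $h\le1+\log(\chi\sqrt m)$. In particular $h=O(J)$.

The \emph{type} of $x$ is the non-increasing sequence $s_i=\lfloor\log|X_i(x)|/C\rfloor$, $0\le i\le h$. For a large constant $C$, there are at most $(2k+1)4^{\sqrt{(2k+1)2k/C}}\le2^{k/10}$ types. A \emph{group} consists of the points of one class and one type, so there are at most $2^{k/5}$ groups. Two distinct points of a group \emph{split at $i$} if their last common cell has index $i$. Necessarily $i<h$.

\paragraph{The tests.} Take a group $G$, a point $x\in G$, and points $y_i\in G\cap X_i(x)$ for $0\le i<h$. Put
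\[R_i=\max\bigl(\rho(x,z_i(x)),\rho(y_i,z_i(x))\bigr),\qquad v_{i,o}=z_{i+o}(y_i)-z_{i+o-1}(y_i)\quad(1\le o\le h-i).\]
Then $R_{i+1}\le R_i/2$ and $\|v_{i,o}\|\le2^{1-o}R_i$. The tests are $0$ and all vectors
\[2^{o-2}\sum_{i\equiv b\ (\mathrm{mod}\ o),\ i+o\le h}c_i\,v_{i,o}/R_i,\]
over all such choices, all $0\le b<o\le h$, and all $c\in\R^h$ with $\|c\|\le1$.

Vectors with entries in $\{0,\pm1\}$ satisfy $|\ip v{v'}|\le\min(\|v\|^2,\|v'\|^2)$. Hence a test has squared norm at most $\frac14\sum_{i,i'}|c_ic_{i'}|2^{-|i-i'|}\le\frac34$. Its mass in the sense of~\ref{t1} is at most $\sqrt h$. This proves~\ref{t1}.

For~\ref{t2}, fix $x$, $o$ and $b$. The vector $v_{i,o}$ is determined by the cell $X_{i+o}(y_i)$. The possible cells are disjoint subsets of $X_i(x)$ of size at least $2^{Cs_{i+o}}$, so there are at most $2^{C(s_i-s_{i+o}+1)}$ of them. The product over $i\equiv b$ telescopes to at most $2^{2k+Ch}$. This proves~\ref{t2}.

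Since $y_i-z_i(x)=\sum_ov_{i,o}$ and $\sum_{o\ge1}o\,2^{2-o}=8$, we also have:
\begin{equation}\label{eq:mass}
\sum_{i<h}c_i\,\frac{y_i-z_i(x)}{R_i}\quad\text{is a combination of tests of mass at most }8\|c\|.
\end{equation}

\paragraph{The shifts.} Fix a group $G$. For $x\in G$ and $c\in\R^h$, define
\[\phi_c(x)=\sum_{i<h}c_i\,\frac{x-z_i(x)}{\|x-z_i(x)\|}.\]

\begin{claim}\label{cl:sep}
If $c\ge0$ and $x,y\in G$ split at $i$, then $\ip{\phi_c(x)-\phi_c(y)}{x-y}\ge c_i\|x-y\|/(4\chi^2)$.
\end{claim}
\begin{proof}
All $0/1$ vectors satisfy $\ip{x-z}{x-y}\ge0$, so every term contributes a nonnegative amount. For term $i$, put $a=x-z_i(x)$ and $b=y-z_i(x)$. Assume $\|a\|\ge\|b\|$, and let $\vartheta$ be the angle between them. We have $0\le\ip ab\le\|b\|^2$ and $\|a\|^2/\chi^2\le\|a-b\|^2\le2\|a\|^2-2\ip ab$. Therefore $\cos^2\vartheta\le\ip ab/\|a\|^2\le1-1/(2\chi^2)$. The term equals $c_i(\|a\|+\|b\|)(1-\cos\vartheta)$, and the claim follows.
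\end{proof}

Let $A$ pass the tests, so that $\|Af\|\le2$ on $\V$, and put $E=A^{\mathsf T}A-\mathrm{Id}$. We measure noise by the seminorms
\[p^x_i(\zeta)=8\chi^2\max\bigl\{|\ip\zeta{x-y}|/\|x-y\| : y\in G\text{ splits from }x\text{ at }i\bigr\},\]
where an empty maximum is $0$. Let $p^x(\zeta)\in\R^h$ collect these values.

Let $y_i$ attain the $i$-th maximum. Write $x-y_i=(x-z_i(x))-(y_i-z_i(x))$ and apply~\eqref{eq:mass} to both parts. In both cases $R_i\le\chi\|x-y_i\|$. Hence $\sum_ic_i(x-y_i)/\|x-y_i\|$ is a combination of tests of mass at most $16\chi\|c\|$. Maximizing over unit vectors $c$ gives
\begin{equation}\label{eq:bessel}
\|p^x(\zeta)\|\le128\chi^3\|\zeta\|_\V.
\end{equation}
Likewise, $\phi_c(x)$ is a combination of tests of mass at most $8\chi\|c\|$. Put $\beta=1/400$ and $\eta=\beta/(1024\chi^4)$. Then
\begin{equation}\label{eq:small}
\|A\phi_c(x)\|\le16\chi\|c\|\qquad\text{and}\qquad\|p^x(E\phi_c(x))\|\le\beta\|c\|.
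\end{equation}

\begin{claim}\label{cl:profile}
There is a set $\mathcal C$ of at most $2^{k/10}$ nonnegative vectors of norm at most $5\sqrt k$ with the following property. Whenever $x\in G$ and $\|p^x(\zeta)\|\le\beta\sqrt k$, some $c\in\mathcal C$ satisfies
\begin{equation}\label{eq:dom}
p_i^x(\zeta+E\phi_c(x))<c_i\qquad\text{for all }i<h.
\end{equation}
\end{claim}
\begin{proof}
Let $\mathbf3=(3,\dots,3)$ and $\zeta_0=\zeta+E\phi_{\mathbf3}(x)$. For $j\ge0$ put
\[c^{(j)}=2^{-j}\lfloor2^jp^x(\zeta_j)\rfloor,\qquad\zeta_{j+1}=E\phi_{c^{(j)}}(x).\]
By~\eqref{eq:small}, $\|c^{(j)}\|\le6\beta4^{-j}\sqrt k$. So $2^jc^{(j)}$ is a nonnegative integer vector whose entries sum to at most $36\beta^24^{-j}k$. It vanishes for large $j$, and it ranges over a fixed set of at most $4^{8.5\beta2^{-j}k}$ vectors. Hence $c=\mathbf3+\sum_jc^{(j)}$ has at most $2^{34\beta k}\le2^{k/10}$ possible values, and $\|c\|\le5\sqrt k$. Finally, $\zeta+E\phi_c(x)=\sum_j\zeta_j$, so the left side of~\eqref{eq:dom} is at most $\sum_j(c_i^{(j)}+2^{-j})=c_i-1$.
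\end{proof}

\paragraph{Proof of \ref{t3}.} Obtain $r$ by rounding down a uniform $\tilde r\in[0,1)^d$. Then $\|A^{\mathsf T}(r-\tilde r)\|_\V\le2\sqrt d/L$. So every $x$ counted in~\ref{t3} lies in $\Min_I(\{u+A^{\mathsf T}\tilde r+\xi\})$ for some $\xi$ with $\|\xi\|_\V\le3\sqrt d/L$. Put $\kappa=384\chi^3\sqrt D/(\beta L)$. By~\eqref{eq:bessel}, Claim~\ref{cl:profile} applies to $\zeta=\xi/\kappa$.

For each group and each $c\in\mathcal C$, apply Lemma~\ref{lem:shift} with
\[\Lambda=A^{\mathsf T},\qquad\psi_x=\kappa A\phi_c(x),\qquad\Xi_x=\{\kappa\zeta:\zeta\text{ satisfies \eqref{eq:dom}}\}.\]
We have $\Lambda\psi_x=\kappa\phi_c(x)+\kappa E\phi_c(x)$. If $x,y$ split at $i$, then by Claim~\ref{cl:sep} and~\eqref{eq:dom}, the left side of~\eqref{eq:mono} exceeds $\kappa c_i\|x-y\|\bigl(\frac1{4\chi^2}-\frac2{8\chi^2}\bigr)=0$. By~\eqref{eq:small}, $\|\psi_x\|_1=O(d/L)$. So for $L$ large in terms of $D$, the factor $e^{3\sqrt\delta d}$ is at most $2^{k/10}$. Summing over groups and over $c$, the expectation is at most $2^{k/5}\cdot2^{k/10}\cdot2^{k/10}\cdot2^{k/10}=2^{k/2}$.\qed

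\section{Isolating families of small width}\label{sec:small}

\begin{lemma}\label{lem:list}
Let $k=O(m)$ be a sufficiently large power of $4$. From a key and a seed of $O(k\log m)$ bits each, one can compute in polynomial time weights $\omega\in\mathbb N^m$ bounded by $m^{O(1)}$ such that the following holds for $98\%$ of the keys. If the subtree of a node $I^*$ has height at most $\Gamma\log m$ and all its nodes have width at most $k/10$, then $|\Min_{I^*}(\{\omega\})|\le2^k$ with probability at least $1-1/m$.
\end{lemma}

Widths never exceed $m$. So Theorem~\ref{thm:main}(a) follows by rescaling $k$, applying the lemma to the root, and composing with~\ref{crs}.

\subsection{Sketches}

A matrix $B$ is \emph{$\delta$-faithful} on a set $V$ if $|\ip{Bv}{Bv'}-\ip v{v'}|\le\delta\|v\|\|v'\|$ for all $v,v'\in V$. By polarization, this follows from having error at most $\delta$ on $2|V|^2$ suitable unit vectors.

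\begin{lemma}\label{lem:sketch}
For all constants $K',\varepsilon>0$ there are constants $D,\mu_0$ such that the following holds for powers of four $\mu_0\le\mu\le k$. For $98\%$ of the keys of length $O(k\log k+k\mu\log\mu)$, we can sample:
\begin{enumerate}[label=(S\arabic*),nosep]
\item\label{s1} for each $\lambda\in\{\mu,\mu^2,\mu^4,\dots\}$, from $O(k+\log\lambda)$ further bits, a $k\lambda\times k\lambda^2$ matrix of norm at most $\lambda^2$ that is $\lambda^{-1/8}$-faithful on any fixed $2^{K'k}\lambda$ vectors, except with probability $2^{-k}/\lambda$;
\item\label{s2} from $O(k)$ further bits, a $Dk\times k\mu$ matrix of norm at most $\mu$ that is $\varepsilon$-faithful on any fixed $2^{K'k}$ vectors, except with probability $2^{-k}$.
\end{enumerate}
The matrices are rational and computable in time polynomial in their size. The norm bounds hold for all keys and seeds.
\end{lemma}
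\begin{proof}
A matrix that violates its norm bound is replaced by zero. Let $K_1$ be a large constant.

For~\ref{s1}, put $q=K_1\lceil k/\log\lambda\rceil$, so that $\lambda^q\ge\max(2^k,\lambda)^{K_1}$. It suffices that the error on a fixed unit vector exceed $\lambda^{-1/8}$ with probability at most $3\lambda^{-q/4}$. If $\lambda\ge k$, the matrix of~\ref{jl} achieves this with $O(q\log\lambda)=O(k+\log\lambda)$ bits. Its Frobenius norm is at most $\lambda^{3/2}$.

Now let $\lambda<k$, so that $q\log\lambda\le2K_1k$. Put $s=K_2k$ with $K_2$ much larger than $K_1$. Use $O(k\log k)$ bits of the key to draw $\Phi$ as in~\ref{jl}, with $20s$ in place of $q$. Take a $\frac14$-net of the unit sphere of each $s$-dimensional coordinate subspace. These nets have at most $\lambda^{3s}$ points in total. On each point, the error exceeds $\lambda^{-1/4}/8$ with probability at most $\lambda^{-5s}$. So, except with probability $\lambda^{-2s}$, the matrix $\Phi$ meets the hypothesis of~\ref{kw} with $\delta=\lambda^{-1/4}$. Splitting its columns into sets of size $s$ then shows $\|\Phi\|\le\lambda^2$. We use the same key bits for all $\lambda$. The failure probabilities sum to less than $0.01$.

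With independent column signs, \ref{kw} bounds the $2q$-th moment of the error by $\lambda^{-q/2}+4\cdot2^{-s/40}\lambda^{8q}\le2\lambda^{-q/2}$. This moment is the same for $4q$-wise independent signs. With such signs, the error therefore exceeds $\lambda^{-1/8}$ with probability at most $2\lambda^{-q/4}$.

Following~\cite{AGHP}, give column $i$ the sign $(-1)^{\mathrm{Tr}(zy^i)}$, for random $y,z$ in a field of size $2^{O(k)}$. Given $y$, the signs are $4q$-wise independent unless $y$ is a root of a nonzero binary polynomial of degree at most $k\lambda^2$ with at most $4q$ terms. There are at most $\lambda^{12q}=2^{O(k)}$ such polynomials. For a suitable field size, $y$ is such a root with probability at most $\lambda^{-q/4}$.

For~\ref{s2}, first draw a matrix as in~\ref{jl} with $q=K_1k$, using $b=O(k\log k)$ bits. If $D$ is a large power of $4$, its error on a fixed unit vector exceeds $\varepsilon/3$ with probability at most $2^{-q}$. By a $\frac12$-net argument, each of the $\mu$ blocks of $k$ columns has norm at most $3$, except with probability $\mu5^k2^{-q}$ in total. In that case the norm is at most $3\sqrt\mu\le\mu$. Hence each unit vector has error above $\varepsilon/3$ for at most a $2^{-q/2}$ fraction of the $b$-bit strings.

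Apply~\ref{samp} with $\delta=2^{-q/2}$ to these sets of bad strings, one for each point of an $\varepsilon/(3\mu^2)$-net of the unit sphere of $\R^{k\mu}$. Here $\log Z=O(k\mu\log\mu)$, so the key has the stated length and the new seed has $O(k)$ bits. The error is $2\mu^2$-Lipschitz on the sphere. So for $99\%$ of the keys, \emph{every} unit vector has error above $\varepsilon$ with probability at most $2^{1-q/2}$.
\end{proof}

\subsection{Isolation scheme}

Take $K,\eta$ from Lemma~\ref{lem:prune}. Take $D$ from Lemma~\ref{lem:sketch} with $K'=K+5$ and $\varepsilon=\eta/32$, and then $L$ from Lemma~\ref{lem:prune}. Let $\mu$ be the least power of $4$ above $C_0\sqrt J$, for a large constant $C_0$. We assume that $k$ is large in terms of all these constants. The key then has $O(k\log m)$ bits. Put
\[d=Dk,\quad\ell=\log\mu,\quad Q=\mu^{64},\quad\sigma=\frac1{8L},\quad\theta=\sigma^{\ell+1}Q^{-7},\quad H=\Bigl\lceil\frac{\Gamma\log m}\ell\Bigr\rceil,\quad N=6H.\]
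The seed consists of \emph{blocks} numbered $-H,\dots,N$, each of $O(k\ell)$ bits, so its length is $O(k\log m)$. For each time $\tau\in[N]$ we build two objects.
\begin{itemize}
\item From block $\tau$, draw independent matrices $A_{\tau,i}\in\R^{d\times kQ}$ and uniform vectors $r_{\tau,i}\in\mathbb G_L^d$ for $i\in[\ell]$; we may take $L$ to be a power of two. Each $A_{\tau,i}$ is the product of a matrix~\ref{s2} and matrices~\ref{s1} for $\lambda=\mu,\mu^2,\dots,\mu^{32}$, all seven independent. Put
\[g_\tau=\sum_{i=1}^\ell\sigma^iA_{\tau,i}^{\mathsf T}r_{\tau,i},\qquad\text{so that}\qquad\|g_\tau\|\le Q^2\sqrt d.\]
\item Let $j^*\ge0$ be least with $Q^{2^{j^*}}\ge m$; note that $2^{j^*}\le H$. For $0\le j<j^*$, let $B_{\tau,j}$ be the matrix~\ref{s1} for $\lambda=Q^{2^j}$, seeded by the blocks with numbers in $(\tau-2^{j+1},\tau-2^j]$. Let $P_{\tau,j^*}$ pad vectors of $\R^m$ with zeros, and put $P_{\tau,j}=B_{\tau,j}P_{\tau,j+1}$.
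\end{itemize}
Finally, set
\[w=u+\sum_{\tau=1}^N\theta^\tau P_{\tau,0}^{\mathsf T}g_\tau\qquad\text{and}\qquad\omega=\lfloor m\theta^{-N-1}w\rfloor.\]
The sum has norm $m^{O(1)}$, and $u$ is a fixed vector with equal entries $m^{O(1)}$ that makes $w$ nonnegative. Since $\theta^{-1}=\mu^{O(1)}$ and $\mu^N=m^{O(1)}$, the weights are polynomial.

\subsection{Analysis}

Fix a key that satisfies Lemma~\ref{lem:sketch}. Pad the subtree of $I^*$ to a complete tree of height $\ell H$. Its nodes at depths divisible by $\ell$ form a $\mu$-ary \emph{coarse tree} of height $H$. Let $W_\tau$ be the set of outputs consistent with the blocks up to $\tau$, and put $C_\tau(I)=\Min_I(W_\tau)$. These sets decrease with $\tau$.

Leaves \emph{finish} at time $0$. An inner coarse node $I$ \emph{waits} at time $\tau$ if all its children have finished before $\tau$ and it has not. It finishes at $\tau$ if it waits at $\tau$ and $|C_\tau(I)|\le2^k$. It suffices to show that $I^*$ finishes by time $N$ with probability at least $1-1/m$.

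Fix an inner coarse node $I$ and a time $\tau$. Let $\mathcal D_a$ be the set of descendants $a$ levels below $I$ in the coarse tree, or the leaves below $I$ if there are fewer levels. Put
\[V_a=\bigcup_{I'\in\mathcal D_a}\bigl(C_{\tau-a}(I')-C_{\tau-a}(I')\bigr),\qquad\Delta_a=\sum_{I'\in\mathcal D_a}\bigl(C_{\tau-a}(I')-C_{\tau-a}(I')\bigr).\]
Then $V_a\subseteq\Delta_a\subseteq\Delta_{2a}$. If $I$ waits at $\tau$, then every inner node in $\mathcal D_a$ finished by time $\tau-a$, so $|V_a|\le\mu^a4^k$. We define two kinds of bad events.
\begin{itemize}[nosep]
\item For $a=2^{j+1}$ with $0\le j<j^*$, the event $\Bad(I,\tau,a)$ is that $I$ waits at $\tau$ and some $B_{s,j}$ with $\tau\le s<\tau+2^j$ is not $\mu^{-4a}$-faithful on $P_{s,j+1}V_a$.
\item The event $\Bad(I,\tau,1)$ is that $I$ waits at $\tau$, none of the events above occurs, and $I$ does not finish at $\tau$.
\end{itemize}
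Events of the first kind are determined by the blocks before $\tau$, and the second by the blocks up to $\tau$.

\begin{claim}\label{cl:bad}
Conditioned on any values of the blocks up to $\tau-a$, the event $\Bad(I,\tau,a)$ has probability at most $\mu^{-a}$.
\end{claim}
\begin{proof}
Let $a=2^{j+1}$. The set $P_{s,j+1}V_a$ is determined by the blocks up to $s-a$, and $B_{s,j}$ uses later blocks. By~\ref{s1}, the probability is at most $2^jQ^{-2^j}\le\mu^{-a}$.

Now let $a=1$. Fix the blocks before $\tau$ so that $I$ waits and no event of the first kind occurs.

\emph{The old sketches.} We claim that for $\tau\le s<\tau+2^j$, the matrix $P_{s,j}$ is $\mu^{-5}$-faithful on $\Delta_{2^{j+1}}$. Use downward induction on $j$, starting from the isometry $P_{s,j^*}$, and write $b=2^{j+1}$. A vector $v\in\Delta_b$ is a sum of at most $\mu^b$ disjointly supported members of $V_b$. Their norms sum to at most $\mu^{b/2}\|v\|$, and by induction $P_{s,j+1}$ stretches each by at most $\sqrt2$. So $B_{s,j}$ adds at most $2\mu^b\mu^{-4b}$ to the faithfulness parameter. These increments sum to at most $\mu^{-5}$.

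For $s>\tau$, the factors $B_{s,j}$ with $2^j\le s-\tau$ have norms whose product is at most $Q^{4(s-\tau)}$. Hence, \emph{whatever the remaining blocks are},
\begin{equation}\label{eq:future}
\|P_{s,0}v\|\le2Q^{4(s-\tau)}\|v\|\qquad\text{for all }v\in\Delta_1.
\end{equation}

\emph{The lists.} Write $P=P_{\tau,0}$, and consider the $\ell$ binary levels between $\mathcal D_1$ and $I$. Give each $I'\in\mathcal D_1$ the list $T_{I'}=C_{\tau-1}(I')$. For a binary node $I'$ that is $i\ge1$ levels higher, let $U$ be the sum of its children's lists, and let $\V$ be the tests of $U$. Let $T_{I'}$ be the subset of $U$ in~\ref{t3}, taken with $A=A_{\tau,i}P$, with $r=r_{\tau,i}$, and with offset
\[u'=\theta^{-\tau}\sigma^{-i}\Bigl(u+\sum_{s<\tau}\theta^sP_{s,0}^{\mathsf T}g_s+\theta^\tau\sum_{i'<i}\sigma^{i'}P^{\mathsf T}A_{\tau,i'}^{\mathsf T}r_{\tau,i'}\Bigr).\]
We stop if a list has more than $2^k$ elements. Note that $U$ and $u'$ depend only on the steps before $i$, and that $U-U\subseteq\Delta_1$.

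By~\ref{t1} and $K\sqrt J\le\mu$, the matrix $P$ changes inner products of tests by at most $\mu^{-3}\le\eta/2$. Take $\frac12$-nets of the unit spheres of the images under $P$ of the subspaces in~\ref{t2}. They have at most $2^{K'k}$ points in total. For each $i'\ge i$, the matrix $A_{\tau,i'}$ is $2\varepsilon$-faithful on these points, except with probability $7\cdot2^{-k}$. It is then $8\varepsilon$-faithful on the union of the images, so $A_{\tau,i'}P$ passes the tests.

By~\ref{t3} and Markov's inequality, all these matrices pass and all lists have size at most $2^k$, except with probability $\mu(7\ell2^{-k}+2^{-k/2})$. This is at most $1/\mu$, because $\mu=O(\sqrt k)$.

\emph{The lists are valid.} In this good case we show $C_\tau(I')\subseteq T_{I'}$ by induction on $i$. The induction hypothesis gives $C_\tau(I')\subseteq U$. Each $\omega\in W_\tau$ is a positive multiple of $u'+A^{\mathsf T}r+\xi$, where $\xi$ has three parts.
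\begin{itemize}[nosep]
\item The steps $i'>i$ contribute at most $4\sigma\sqrt d$ to $\|\xi\|_\V$, since their matrices pass the tests.
\item By~\eqref{eq:future} and~\ref{t1}, the times $s>\tau$ contribute at most $\sigma^{-\ell}\cdot2\mu Q^2\sqrt d\sum_{j\ge1}(\theta Q^4)^j\le\sigma\sqrt d$.
\item Rounding contributes at most $\sigma$.
\end{itemize}
So $\|\xi\|_\V\le\sqrt d/L$, which completes the induction. In particular $|C_\tau(I)|\le2^k$, and $I$ finishes.
\end{proof}

Suppose that $I^*$ has not finished by time $N$. Descend from $I^*$ to a leaf, always moving to a child that finishes last, or to one that never finishes. At each time in $[N]$, exactly one node of this path waits.

Now walk backwards in time from $\tau=N$ until $\tau\le0$. If the waiting node $I$ finishes at $\tau$, move to $\tau-1$. Otherwise some $\Bad(I,\tau,a)$ occurs; record it and move to $\tau-a$. The recorded intervals $(\tau-a,\tau]$ are disjoint and have total length at least $N-H$. By Claim~\ref{cl:bad}, all events of a fixed record occur with probability at most $\mu^{H-N}$.

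A record is determined by the leaf, the set of finishing times along the path, the set of visited times, and the last value of $a$. So there are at most $\mu^H8^N$ records. Since $\mu\ge64$, the total probability is at most $\mu^{2H-N/2}=\mu^{-H}\le1/m$. This proves Lemma~\ref{lem:list}.

\section{Isolating families of decreasing width}\label{sec:decay}

We now prove Theorem~\ref{thm:main}(b). Put $R=\lceil\gamma^{-1}\log\log m\rceil$ and $k_i=Ck2^{-\gamma i}$ for a large constant $C$. Nodes of depth $i\le R$ have width at most $k_i/4$, and nodes of depth at least $R$ have width at most $k/\log m$.

Apply Lemma~\ref{lem:list} with parameter $\Theta(k/\log m)$, which costs $O(k)$ bits, and replace $\F$ by the family of minimizers. With probability $0.98-o(1)$, the new family has at most $2^{k_R}$ restrictions to each node of depth $R$. Let $T_I$ be the set of these restrictions to $I$, and let $\Delta=\sum_I(T_I-T_I)$, summed over the nodes of depth $R$.

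For the remaining $R$ levels the key of Section~\ref{sec:small} would be too long. But there are few such levels, so we can afford much larger ratios between consecutive perturbations. Below, $|v|$ is the size of the support of $v$.

\paragraph{Priorities.} Let $M\in[m,2m)$ be a power of two. Put $\pi_e=M/y_e$, where the $y_e\in[M]$ are uniform and $q$-wise independent with $q=4\lceil k_R\rceil$. This costs $O(k)$ bits. Let $\pi(v)$ and $\pi^*(v)$ be the sum and the maximum of the priorities $\pi_e$ on the support of $v$.

\begin{claim}\label{cl:prio}
With probability $1-o(1)$, every nonzero $v\in\Delta$ satisfies $\pi(v)\le k(\log m)^{O(1)}\pi^*(v)$.
\end{claim}
\begin{proof}
Let $v\in T_I-T_I$ and $1\le2^c\le M$. The number of elements of its support with priority at least $2^c$ has mean $\nu=2^{-c}|v|$. By~\ref{br}, it is within $\nu/2+4q$ of $\nu$, except with probability $8\cdot2^{-q}$. With probability $1-o(1)$ this holds for all $I$, $v$ and $c$.

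Taking $2^c\in(\pi^*(v),2\pi^*(v)]$ gives $|v|\le16q\pi^*(v)$; if $2^c>M$, this bound is trivial. Thus
\[\pi(v)\le\sum_{1\le 2^c\le\pi^*(v)}2^{c+1}\bigl(\tfrac32 2^{-c}|v|+4q\bigr)=O(q\log m)\,\pi^*(v).\]
Now sum over the $2^R=(\log m)^{O(1)}$ nodes.
\end{proof}

\paragraph{Isolation scheme.} Start with $u_R=0$ and perform rounds $i=R-1,\dots,0$. In round $i$, let $S=(i+1)^2$ and let $B=B_i$ be the least power of two with $B^S>M$. Then $B$ exceeds every fixed power of $\log m$, while $\prod_iB_i=m^{O(1)}$. Partition $[m]$ into the classes $E_c=\{e:B^{c-1}\le\pi_e<B^c\}$ for $c\in[S]$. Put $d=\lceil32k_i/\log B\rceil$, so that $k/B\le d\le kB$.

Draw a matrix $A\in\mathbb N^{d\times m}$ with independent rows, as follows. Let $p$ be the largest power of two that is at most $\min(1,B^2/k)$. Fix a prime $b\in[B,2B]$ and a field of characteristic $b$ with size between $mB$ and $2mB^2$. A row selects columns pairwise independently with probability $p$, and draws field elements $y,z$. A selected column $e$ gets the entry $\mathrm{Tr}(zy^e)\in\{0,\dots,b-1\}$, and the other columns get $0$.

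In expectation, a column is selected at most $B^3$ times. So all column sums are at most $B^6$, except with probability $m2^{-B^4}$. In the exceptional case we set $A=0$.

Let $A_c$ be $A$ with the columns outside $E_c$ set to zero. Put $L=B^{45}$, draw $r=(r_1,\dots,r_S)\in\mathbb G_L^{Sd}$ uniformly, and set
\[\Lambda r=\sum_{c=1}^SB^{21(c-1)-7}A_c^{\mathsf T}r_c,\qquad u_i=L(u_{i+1}+\Lambda r).\]
Round $i$ uses $O(d\log m+Sd\log B)=O((i+1)^2k_i)$ bits, and these sum to $O(k)$. The vector $u_0\prod_iB_i^7$ has nonnegative integer entries bounded by $m^{O(1)}$. We compose it with~\ref{crs} for $Z=2^{k_0}$.

\paragraph{Analysis.} Let $\Xi=\{\xi:|\xi_e|\le\pi_e^{21}\text{ for all }e\}$. We prove the following by downward induction on $i$, with total failure probability $o(1)$.

\medskip\noindent\textbf{Induction hypothesis.} \emph{Every node $I$ of depth $i$ satisfies $|\Min_I(u_i+\Xi)|\le2^{k_i}$.}\medskip

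The case $i=R$ holds already, and the case $i=0$ proves the theorem.

\paragraph{Induction step.} Let $I$ have depth $i<R$, and put $U=\Min_I(u_{i+1}+\Xi)$. Then $|U|\le4^{k_i}$ and $U-U\subseteq\Delta$. Since $\Lambda$ maps $[-1,1]^{Sd}$ into $\Xi/B$, we have $\Min_I(u_i+\Xi)\subseteq U$.

For each $c$, greedily color the subsets of $E_c$ with at most $(m+1)^{k/B}$ colors, so that distinct sets of equal color have Hamming distance at least $k/B$. Partition $U$ into groups according to the colors on all $S$ classes. There are at most $(m+1)^{Sk/B}\le2^{k_i/4}$ groups.

Let $x\ne y$ lie in one group, put $v=x-y$, and let $c$ be the highest class on which $v$ is nonzero. Then $|v_{E_c}|\ge k/B$. By Chebyshev's inequality, a row selects no element of this support with probability at most $2/B$. If it selects some, its product with $v_{E_c}$ vanishes modulo $b$ with probability at most $2/B$. So $A_cv$ has at least $d/2$ nonzero entries, except with probability $2^d(4/B)^{d/2}\le2^{-8k_i}$. By a union bound we may assume that this holds for all such pairs at depth $i$, and that $A$ was not set to zero.

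By Claim~\ref{cl:prio}, any $v'\in\Delta$ that vanishes above class $c$ has $\pi(v')\le kB^{c+1}$. Consequently
\begin{equation}\label{eq:three}
|v'_{E_c}|\le kB^2,\qquad\sum_{c'<c}B^{21(c'-1)}|v'_{E_{c'}}|\le kB^{21c-39},\qquad\sum_e\pi_e^{21}|v'_e|\le kB^{21c+1}.
\end{equation}

For $x\in U$ and each class $c$, let $z_c(x)$ be the lexicographically first point of $U$ that agrees with $x$ above class $c$. Define the $c$-th block of $\psi_x\in\R^{Sd}$ by clipping the entries of $A_c(x-z_c(x))$ to $[-B^{10},B^{10}]$ and multiplying by $B^{-14}$. By~\eqref{eq:three}, $\|A_c(x-z_c(x))\|_1\le kB^8$. So at most $k/B^2\le d/8$ entries are clipped.

We verify~\eqref{eq:mono} for a pair $x,y$ with highest differing class $c$, taking $\Xi_x=(2/L)\Xi$.
\begin{itemize}[nosep]
\item Classes above $c$ contribute $0$.
\item In class $c$ we have $z_c(x)=z_c(y)$. Clipping is monotone, so every row contributes a nonnegative amount. In at least $d/4$ rows, $A_cv$ is a nonzero integer and neither entry is clipped. So this class contributes at least $B^{21c-42}d/4\ge kB^{21c-43}/4$.
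\item By~\eqref{eq:three}, the lower classes contribute at most $B^{-7}\cdot2B^{-4}\cdot B^6\cdot kB^{21c-39}=2kB^{21c-44}$ in absolute value.
\item By~\eqref{eq:three}, $|\ip{\xi-\xi'}v|\le4kB^{21c-44}$.
\end{itemize}
The total is positive, since $B>24$.

Obtain $r$ by rounding down a uniform $\tilde r\in[0,1)^{Sd}$. Then $u_i+\Xi\subseteq L(u_{i+1}+\Lambda\tilde r+(2/L)\Xi)$. Lemma~\ref{lem:shift} with $\delta=B^{-4}$, summed over the groups, gives
\[\mathbb E\,|\Min_I(u_i+\Xi)|\le2^{k_i/4}\cdot2^{k_i/4}\cdot e^{3Sd/B^2}\le2^{3k_i/4}.\]
Since $k_i\ge m^\gamma/\log m$, Markov's inequality and a union bound over the nodes complete the induction step.

\section{Hamiltonian cycles and MSO-definable problems}\label{sec:graphs}

The \emph{boundary} of an edge set $I$ is the set of vertices incident both to an edge in $I$ and to an edge outside $I$. As in~\cite{NPSW}, the rank bound of Cygan, Kratsch and Nederlof~\cite{CKN} gives a linear dependence on its size. We combine it with the fooling set bound of~\cite{DHS}.

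\begin{lemma}\label{lem:width}
For the family of Hamiltonian cycles, an edge set $I$ with $b$ boundary vertices has width at most $3b+1$.
\end{lemma}
\begin{proof}
Sort pairwise non-exchangeable cycles $x$ by the degrees of the boundary vertices in $x_I$. This gives at most $3^b$ classes. Fix a class, and let $X$ be its set of boundary vertices of degree $1$.

If $X=\emptyset$, each cycle of the class lies inside $I$ or avoids $I$. Two cycles on the same side are exchangeable, so the class has at most two members.

Otherwise, $x_I$ and $y_{[m]\setminus I}$ are systems of paths that induce perfect matchings on $X$. Their union is $2$-regular, and it is a Hamiltonian cycle exactly when the two matchings form a single cycle. By~\cite{CKN}, the $0/1$ matrix $Z[x,y]$ recording this has rank at most $2^{|X|/2-1}$ over $\mathbb F_2$. The entrywise product of $Z$ and $Z^{\mathsf T}$ is the identity matrix, and it is a submatrix of $Z\otimes Z^{\mathsf T}$. So the class has at most $\operatorname{rank}(Z)^2\le2^b$ members.
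\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tw} and~\ref{thm:mso}]
Ignoring isolated vertices, the graph has a binary tree decomposition of width at most $3t+2$ and depth $O(\log m)$~\cite{Bod}. Assign each edge to a bag containing it. In two binary steps, split the edges assigned to the subtree of a node into the node's own edges and those of its children's subtrees. Recurse on the latter, and halve the former repeatedly. This gives a decomposition of height $O(\log m)$ in which every boundary lies in one bag. Theorem~\ref{thm:tw} now follows from Lemma~\ref{lem:width} and Theorem~\ref{thm:main}(a).

For a $\mathsf{CMSO}_2$-definable problem, whether a set is a solution depends only on the configurations of its parts inside and outside $I$. The number of configurations is bounded by a computable function of the boundary size \cite[Section~6]{NPSW}. Two solutions with the same configuration on $I$ are exchangeable. So all widths are bounded by a computable function of $t$, and Theorem~\ref{thm:main}(a) applies again.
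\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We may assume $n\le m\le n^2$. For a general graph, regard the edge $uv$ with $u<v$ as the point $(u,v)\in[n]^2$, and halve the two coordinate ranges alternately. The edges of a node of depth $i$ touch $O(n2^{-i/2}+1)$ vertices. By Lemma~\ref{lem:width}, Theorem~\ref{thm:main}(b) applies with $k=\Theta(n)$ and $\gamma=1/2$.

For a separable class we use \cite[Theorem~4.16]{NPSW}. It places the vertices in the nodes of a rooted tree of height $O(\log n)$, with at most seven children per node, so that the ends of each edge lie on a common root-to-leaf path. For a node $x$ of depth $j$, let $S_x$ consist of the vertices in $x$ and the outside neighbors of the vertices in its subtree. The theorem guarantees $|S_x|=O((n/2^j)^\alpha)$.

Assign each edge to the lower of its two nodes. In three binary steps, split the edges of the subtree of $x$ into its own edges and those of its children's subtrees. All sets arising in these steps have their boundary in $S_x$. The edges assigned to $x$ have both ends in $S_x$, and we split them as for a general graph. At depth $i$ the boundaries have size $O(n^\alpha2^{-\alpha i/3}+1)$. So Theorem~\ref{thm:main}(b) applies with $k=\Theta(n^\alpha)$ and $\gamma=\alpha/3$. Graphs excluding a fixed minor are separable with degree $1/2$~\cite{AST}.
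\end{proof}

\section{Directions for further research}\label{sec:open}

\begin{enumerate}
\item Is there an explicit scheme for treewidth $t$ with $O(t+\log n)$ random bits? This would match the lower bounds of~\cite{NPSW} for every $t$. We reach it for $t=O(1)$ and for $t=\Omega(n)$, but in between a factor of up to $\min(t,\log n)$ remains. The corresponding improvement of Theorem~\ref{thm:main}(a) would give polynomial-size hitting sets for multilinear read-once oblivious algebraic branching programs in unknown order, which to our knowledge is open.
\item The exponent in our weight bound is very large. Can the weights be made nearly linear with the same seed lengths?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AGHP} N. Alon, O. Goldreich, J. H\aa stad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Struct. Algorithms}, 1992.
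\bibitem{AST} N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 1990.
\bibitem{BR} M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
\bibitem{Bod} H. L. Bodlaender. NC-algorithms for graphs with small treewidth. WG 1988.
\bibitem{CRS} S. Chari, P. Rohatgi, A. Srinivasan. Randomness-optimal unique element isolation with applications to perfect matching and related problems. \emph{SIAM J. Comput.}, 1995.
\bibitem{CKN} M. Cygan, S. Kratsch, J. Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. \emph{J. ACM}, 2018.
\bibitem{DHS} M. Dietzfelbinger, J. Hromkovi\v c, G. Schnitger. A comparison of two lower-bound methods for communication complexity. \emph{Theoret. Comput. Sci.}, 1996.
\bibitem{GUV} V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.
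\bibitem{Hoza} W. M. Hoza. $\mathsf{NL}=\mathsf{UL}$. Preprint, 2026; cited as described in~\cite{PV}.
\bibitem{KT} V. A. T. Kallampally, R. Tewari. Trading determinism for time in space bounded computations. MFCS 2016.
\bibitem{KMN} D. Kane, R. Meka, J. Nelson. Almost optimal explicit Johnson--Lindenstrauss families. RANDOM 2011.
\bibitem{KW} F. Krahmer, R. Ward. New and improved Johnson--Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.}, 2011.
\bibitem{vMP} D. van Melkebeek, G. Prakriya. Derandomizing isolation in space-bounded settings. CCC 2017.
\bibitem{MN} M. Mendel, A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 2007.
\bibitem{MVV} K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 1987.
\bibitem{NPSW} J. Nederlof, Mi. Pilipczuk, C. M. F. Swennenhuis, K. W\k{e}grzycki. Isolation schemes for problems on decomposable graphs. STACS 2022. Numbering follows arXiv:2105.01465.
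\bibitem{PV} A. Pavan, N. V. Vinodchandran. $\mathrm{LogCFL}=\mathrm{UAuxPDA}(O(\log n),\mathrm{poly}(n))$. arXiv:2611.30892, 2026.
\end{thebibliography}

\end{document}
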